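\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem*{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\fl}{f_\mathrm{l}}
\newcommand{\fr}{f_\mathrm{r}}
\newcommand{\cn}{c_\mathrm{n}}
\newcommand{\zm}{z_\mathrm{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
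\newcommand{\cX}{\mathcal{X}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Dynamic selection of contact angles in growing domains:\\ global exponential stability in the sharp range of speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a reaction-diffusion equation in the plane that is bistable behind a quenching line moving with speed $c_x$ and monostable ahead of it. Monteiro and Scheel constructed traveling waves in which an interface meets this line at a definite angle, for small perturbations of a symmetric Allen-Cahn equation. We prove, without symmetry or smallness assumptions, that the angle is selected by the dynamics. A single wave attracts all front-like initial data if and only if $|\cn|<c_x<c_*$, where $\cn$ is the speed of a free interface and $c_*$ is the speed at which one of the phases detaches from the quenching line. Convergence is exponential, holds whatever the shape of the initial interface, and is uniform in an expanding half plane whose speed is optimal. The wave and its angle are smooth functions of parameters throughout the range. The main tool is a corner-shaped barrier that shields the contact point from the far wake.
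\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{e:ac}
\partial_t u=\Delta u+f(x-c_xt,u),\quad (x,y)\in\R^2,\qquad
f(x,u)=\begin{cases}\fl(u),&x<0,\\ \fr(u),&x>0,\end{cases}
\end{equation}
with $c_x>0$, $\fl$ bistable and $\fr$ monostable. The guiding example is the directionally quenched Allen-Cahn equation of \cite{MS},
\begin{equation}\label{e:model}
\fl(u)=u-u^3+\alpha g_\mathrm{l}(u),\qquad \fr(u)=-u-u^3+\alpha g_\mathrm{r}(u).
\end{equation}
We assume that $\fl,\fr$ are smooth and have the following properties on a compact interval $I$.
\begin{itemize}
\item[(F1)] $\fl$ has exactly three zeros $z_-<\zm<z_+$, all in the interior of $I$, with $\fl'(z_\pm)<0<\fl'(\zm)$. The function $\fr$ has exactly one zero $z_0$, with $z_-<z_0<z_+$ and $\fr'(z_0)<0$.
\item[(F2)] $\fl-\fr$ has exactly one zero $z_*$ in $[z_-,z_+]$.
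\end{itemize}
All initial data and solutions take values in the invariant interval $I$. For \eqref{e:model}, both conditions hold when $\alpha$ is small, and (F2) is automatic when $g_\mathrm{l}=g_\mathrm{r}$.

Traveling waves $\Theta(x-c_xt,y-c_yt)$ solve
\begin{equation}\label{e:ell}
\Delta\Theta+c_x\Theta_x+c_y\Theta_y+f(x,\Theta)=0 .
\end{equation}
We call the $y$-independent solutions of \eqref{e:ell} \emph{steady states}. There is a largest one, $U_+(x)$, and a smallest one, $U_-(x)$.

\begin{Definition}[Contact angle, front-like functions]\label{d:1}
Following \cite{MS}, a solution $\Theta$ of \eqref{e:ell} has contact angle $\varphi\in(0,\pi)$ if $\Theta\to z_0$ as $x\to+\infty$ and
\[
\lim_{x\to-\infty}\Theta(x,x\cot\varphi')=z_\pm\qquad\text{for all }\varphi'\in(0,\pi)\text{ with }\pm(\varphi'-\varphi)>0 .
\]
A measurable function $u_0:\R^2\to I$ is front-like if, for every $x$,
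\[
\liminf_{y\to+\infty}u_0(x,y)\geq U_+(x),\qquad \limsup_{y\to-\infty}u_0(x,y)\leq U_-(x).
\]
\end{Definition}

No uniformity in $x$ is required. For instance, the function equal to $z_+$ above and to $z_-$ below the graph of an arbitrary measurable function of $x$ is front-like.

Monteiro and Scheel \cite{MS} proved that \eqref{e:model} admits a wave with a contact angle, depending smoothly on $\alpha$, when $0<c_x\ll1$ and $|\alpha|<\alpha_0(c_x)$. They perturb the odd solution found in \cite{MS0}. Monteiro \cite{M} extended this to $0<c_x<2$, again for small $\alpha$; see \cite{GS} for a survey of directional quenching. These are existence results for \eqref{e:ell}. They leave open whether solutions of \eqref{e:ac} actually adopt the angle, as the simulations in \cite{MS} suggest, and for which parameters they do.

Our answer involves two speeds, both determined by ordinary differential equations. The first is the speed $\cn$ of the planar bistable front for $\fl$. The second is the detachment speed
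\[
c_*=\sup\{c_x>0:\ U_+(-\infty)=z_+\text{ and }U_-(-\infty)=z_-\},\qquad \sup\emptyset:=0 .
\]

\begin{Theorem}[Dynamic selection of the contact angle]\label{t:1}
Assume (F1), (F2) and $c_x>0$.
\begin{enumerate}[(i)]
\item Let $|\cn|<c_x<c_*$. Then \eqref{e:ell} has a front-like solution $\Theta$ for exactly one $c_y$. It is unique up to translation in $y$ and has a contact angle $\varphi$. For every solution $u$ of \eqref{e:ac} with front-like initial datum, there is $a\in\R$ such that, for each $\sigma>|\cn|$,
\begin{equation}\label{e:main}
\sup_{x\geq\sigma t,\ y\in\R}\big|u(t,x,y)-\Theta(x-c_xt,y-c_yt+a)\big|\leq C\rme^{-\beta t},\qquad t\geq0 .
\end{equation}
The rate $\beta=\beta(\sigma)>0$ does not depend on the initial datum.
\item Let $\fl,\fr,c_x$ depend smoothly on finitely many parameters. On any open set of parameters where (F1), (F2) and $|\cn|<c_x<c_*$ hold, $c_y$ and $\varphi$ are smooth. So is $\Theta$, normalized by $\Theta(0,0)=z_0$, as an element of $\mathcal{C}^1_\mathrm{loc}(\R^2)$.
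\item Let $c_x\leq|\cn|$ or $c_x\geq c_*$. Then no wave with a contact angle attracts all front-like data up to translation, even if one only asks for uniform convergence on the quenching line $x=c_xt$, without a rate.
\end{enumerate}
\end{Theorem}

The half plane in \eqref{e:main} is optimal, in that the estimate fails for every $\sigma<|\cn|$; see Remark \ref{r:opt}. For \eqref{e:model} with $\alpha=0$ one has $\cn=0$ and $c_*=2$, and the inequalities in (i) are open conditions. The theorem therefore contains the existence and smoothness statements quoted above and shows that those waves are globally stable. For the example $g_\mathrm{l}=u^2/2$, $g_\mathrm{r}=0$, the range of selection is exactly
\begin{equation}\label{e:ex}
0<c_x<2,\qquad |\alpha|<2\sqrt2\,c_x .
\end{equation}

The obstacle to stability is the unbounded interface in the wake. Translation along it rules out a spectral gap in $L^\infty$, and an initial interface with the wrong angle never lies between two translates of $\Theta$. The barriers of Fife and McLeod \cite{FM} therefore do not apply. A weight that discounts the wake restores the gap, but the nonlinearity is not small in the weighted norm. We resolve this with a nonlinear substitute for the weight. It is comparable to $\rme^{-\eta(x+\gamma t)}$, also where it is large, and adding it to a nearly planar supersolution yields another supersolution. Geometrically, it bends the interface through a rounded corner until it is parallel to the quenching line. The construction is related to the barriers for conical and polyhedral fronts of Ninomiya and Taniguchi \cite{NT} and of Guo and Wang \cite{GW}, who also round corners with sums of exponentials. We then apply Chen's squeezing technique \cite{Chen} twice, with $-x$ and with $t$ as the evolution variable. Smoothness in parameters is deduced from stability.

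\paragraph{Outline.} Section \ref{s:2} introduces the farfield states and states a refined theorem under conceptual assumptions on the one-dimensional problem. Section \ref{s:3} proves that theorem. In Section \ref{s:4}, we verify the assumptions and show that selection fails outside the stated range. Section \ref{s:5} gives an example, a formula for $c_y$, and some open questions.

\section{Farfield states and a conceptual stability result}\label{s:2}

From now on $c=c_x$, $s=c_y$, $\bc=(c,s)$, $X=(x,y)$, and $v^a(x,y)=v(x,y+a)$. Unless stated otherwise, we work in the frame moving with velocity $\bc$, where \eqref{e:ac} reads
\begin{equation}\label{e:N}
\cN[u]:=\cD u+f(x,u)=0,\qquad \cD=\Delta+\bc\cdot\nabla-\partial_t .
\end{equation}
Supersolutions satisfy $\cN[u]\leq0$. Solutions are strong solutions, locally in $W^{2,p}$ for all $p<\infty$, and they are smooth in $y$.

Since barriers may leave $I$, we modify $\fl,\fr$ outside $I$ so that they have no further zeros and are affine with slope $-1$ near $\pm\infty$. Let $\Lambda$ bound their first and second derivatives. If $\Gamma_t$ is the fundamental solution of $\cD$, any two solutions satisfy
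\begin{equation}\label{e:cd}
(u-\tilde u)_+(t)\leq \rme^{\Lambda t}\,\Gamma_t*(u-\tilde u)_+(0).
\end{equation}
The substitution $u\mapsto-u(t,x,-y)$ gives a problem of the same type, with $U_\pm$ exchanged and the signs of $\cn$ and $s$ reversed. We call it the \emph{reflection}. It turns each upper bound below into a lower bound.

\subsection{Farfield states}\label{s:21}

\paragraph{Top and bottom.} The solution starting from the constant $\max I$ decreases to a steady state $U_+$, and the solution starting from $\min I$ increases to a steady state $U_-$. Hence every solution of \eqref{e:ell} satisfies $z_-\leq U_-\leq\Theta\leq U_+\leq z_+$.

A steady state $V$ solves the equation of a damped oscillator on each half line. It therefore converges to $z_0$ as $x\to+\infty$ and to a zero of $\fl$ as $x\to-\infty$. The exponential rate at $+\infty$ is $c/2+\sqrt{c^2/4-\fr'(z_0)}>c$, so that the energy
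\[
E[V]=\int_\R\rme^{cx}\big(\tfrac12V_x^2+W(x,V)\big)\rmd x,\qquad W(x,u)=-\int_{z_0}^uf(x,v)\rmd v,
\]
is finite. Set
\[
\cA_V=\partial_{xx}+c\partial_x+f_u(x,V),\qquad Q_V[\phi]=\int_\R\rme^{cx}\big(\phi_x^2-f_u(x,V)\phi^2\big)\rmd x .
\]
We call $V$ \emph{unstable} if $Q_V[\phi]<0$ for some $\phi\in H^1(\R,\rme^{cx}\mathrm{d}x)$. Equivalently, the principal Dirichlet eigenvalue of $\cA_V$ on a large interval is positive.

\paragraph{Left.} By \cite{FM}, there are a unique $\cn$ and a profile $Z$, unique up to translation, with
\[
Z''+\cn Z'+\fl(Z)=0,\qquad Z(\pm\infty)=z_\pm .
\]
The end states are saddles, so $0<Z'(\xi)\leq C\rme^{-\lambda|\xi|}$ for some $\lambda>0$, and $|Z''|\leq CZ'$. There are $m_0,R_0,\delta_0>0$ such that
\begin{equation}\label{e:tails}
\fl(Z(d)+q)-\fl(Z(d))\leq-m_0q\quad\text{if }d\geq R_0,\ q\geq0,\quad\text{or if }d\leq-R_0,\ 0\leq q\leq\delta_0 .
\end{equation}
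Given $\varphi\in(0,\pi)$, we write
\[
\nu=(\nu_1,\nu_2)=(-\cos\varphi,\sin\varphi),\qquad \tau=(1,\cot\varphi),\qquad \xi=\nu\cdot X .
\]
Then $Z(\xi)$ solves \eqref{e:ell} in $x<0$ precisely when $\bc\cdot\nu=\cn$, that is,
\begin{equation}\label{e:geo}
s=\frac{\cn+c\cos\varphi}{\sin\varphi}.
\end{equation}
For $c>|\cn|$, the right-hand side has derivative $-(c+\cn\cos\varphi)/\sin^2\varphi<0$ and is a diffeomorphism from $(0,\pi)$ onto $\R$. In that case, $\varphi,\nu,\tau,\xi$ are always those determined by $s$.

\subsection{Assumptions and refined results}

\begin{Assumption}[The one-dimensional problem]\leavevmode
\begin{itemize}
\item[(A1)] \emph{Transport:} $c>|\cn|$.
\item[(A2)] \emph{Stable extremal states:} $U_\pm(-\infty)=z_\pm$ and $\mp U_\pm'>0$. There are $m>0$ and $\rho_\pm\in W^{2,\infty}(\R)$ with $\rho_\pm\geq1$, $\cA_{U_\pm}\rho_\pm\leq-m$, and $(\rho_\pm,\rho_\pm',\rho_\pm'')\to(1,0,0)$ as $|x|\to\infty$.
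\item[(A3)] \emph{Intermediate states:} every steady state $V\neq U_\pm$ is unstable or has $E[V]>\max\{E[U_+],E[U_-]\}$.
\end{itemize}
\end{Assumption}

\begin{Theorem}[Validity of the assumptions]\label{t:A}
If (F1), (F2) hold and $|\cn|<c<c_*$, then (A1)--(A3) hold.
\end{Theorem}

\begin{Theorem}[Global stability, refined version]\label{t:B}
Assume (F1) and (A1)--(A3). There are $s\in\R$ and a solution $\Theta$ of \eqref{e:ell} with the following properties.
\begin{enumerate}[(i)]
\item $\Theta_y>0$, $\Theta(x,\pm\infty)=U_\pm(x)$, and for some $\xi_0\in\R$ and $\kappa>0$,
\begin{equation}\label{e:far}
|\Theta(X)-Z(\xi+\xi_0)|\leq C\rme^{\kappa x},\qquad x\leq0,\ y\in\R .
\end{equation}
\item There are $\delta,L>0$ such that \eqref{e:main} holds as soon as, for some $Y>0$,
\begin{equation}\label{e:data}
\pm\big(u(0,x,y)-U_\pm(x)\big)\geq-\delta\qquad\text{for }|x|\leq L,\ \pm y\geq Y .
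\end{equation}
The rate $\beta$ is independent of the datum, and $C$ depends on the datum only through $Y$.
\item Every front-like solution of \eqref{e:ell}, with any vertical speed, has speed $s$ and is a translate of $\Theta$.
\item The conclusion of Theorem \ref{t:1}(ii) holds on any open set of parameters where (F1) and (A1)--(A3) hold.
\end{enumerate}
\end{Theorem}

Condition \eqref{e:data} imposes nothing outside a fixed strip around the quenching line. By \eqref{e:cd} and dominated convergence, a solution with front-like datum satisfies it at time $1$. By \eqref{e:far}, $\Theta$ has contact angle $\varphi$. Thus Theorems \ref{t:A} and \ref{t:B} imply parts (i) and (ii) of Theorem \ref{t:1}.

\section{Angle selection as a stability result}\label{s:3}

We prove Theorem \ref{t:B}, assuming (F1) and (A1)--(A3) throughout. We first construct the barrier, then the wave, and then establish convergence in the wake and in time.

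\subsection{The corner barrier}

\begin{Lemma}[Corner barrier]\label{l:corner}
Let $s\in\R$ and $0<\gamma<c-|\cn|$. For every sufficiently small $\eta>0$, there are $\mu,C_1>0$ and a smooth function $k(t,X)$ on $\R\times\R^2$ such that
\begin{gather}
C_1^{-1}\leq k\,\rme^{\eta(x+\gamma t)}\leq C_1,\label{e:k1}\\
\cD k+\fl(p+k)-\fl(p)\leq0\qquad\text{for all }p\in\R\text{ with }|p-Z(\xi)|\leq\mu .\label{e:k2}
\end{gather}
There is also a decreasing function $k_0$ such that $k_0(x+\gamma t)$ has the same properties with $z_-$ in place of $Z(\xi)$.
\end{Lemma}

\begin{proof}
Let $\bv=\bc-\gamma\tau$, so that $\bv\cdot\nu=\cn$ and $\bv\cdot e_1=c-\gamma$, where $e_1=(1,0)$. Put $\eps_*=c-\gamma-|\cn|>0$ and $\cN_0[v]=\Delta v+\bv\cdot\nabla v+\fl(v)$. We take $\eta\leq\min\{1,\lambda/2,c-\gamma\}$. In this proof, $C$ and the $O$-terms are independent of $\eta$. Define
\[
D=\eta^{-1}\log\big(\rme^{\eta\xi}+\rme^{-\eta x}\big)>\max\{\xi,-x\},\qquad \theta=\rme^{-\eta(x+D)}\in(0,1).
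\]
Then
\[
\nabla D=(1-\theta)\nu-\theta e_1,\qquad \nabla\theta=-\eta\theta(1-\theta)(\nu+e_1).
\]
Since $\nu$ and $e_1$ are linearly independent, $r=|\nabla D|\leq1$ is a smooth positive function of $\theta\in[0,1]$. Moreover, $|r-(1-\theta)|\leq\theta$. We set
\[
d=D/r,\qquad q=\delta'\rme^{-\eta x},\qquad K=Z(d)+q,
\]
with $\delta'\in(0,\delta_0]$ to be chosen.

\emph{Step 1: $K$ is a strict supersolution.} We have $\nabla d=\nabla D/r+O(\eta\theta|d|)$ and $\Delta d=O(\eta\theta(1+|d|))$. Also,
\[
\bv\cdot\nabla D-r\cn=(1-\theta-r)\cn-\theta(c-\gamma)\leq-\eps_*\theta .
\]
Using the equation for $Z$ and $|Z''|\leq CZ'$, we find
\[
\cN_0[Z(d)]\leq\theta Z'(d)\big(-\eps_*+C\eta(1+d^2)\big).
\]
Furthermore, $\Delta q+\bv\cdot\nabla q\leq0$, and $\rme^{-\eta|d|}\leq\theta\rme^{\eta x}\leq\rme^{\eta|d|}$. For $|d|\leq R_0$ and small $\eta$, this gives
\[
\cN_0[K]\leq\rme^{-\eta x}\Big(-\tfrac12\eps_*\rme^{-R_0}\min_{[-R_0,R_0]}Z'+\Lambda\delta'\Big).
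\]
Fix $\delta'$, independently of $\eta$, so that the right-hand side is at most $-m_0q/2$. For $|d|\geq R_0$ we may use \eqref{e:tails}, because $d<0$ forces $x>0$ and hence $q<\delta_0$. There,
\[
\cN_0[K]\leq\rme^{-\eta x}\Big(C\eta\sup_{d\in\R}\big[(1+d^2)\rme^{\lambda|d|/2}Z'(d)\big]-m_0\delta'\Big).
\]
Thus $\cN_0[K]\leq-m_0q/2$ everywhere if $\eta$ is small.

\emph{Step 2: $\hat k=K-Z(\xi)$ is comparable to $q$.} From $Z'(\zeta)\leq C\rme^{\eta\zeta}$ we get
\[
0\leq Z(D)-Z(\xi)\leq C\eta^{-1}(\rme^{\eta D}-\rme^{\eta\xi})=C\eta^{-1}\rme^{-\eta x}.
\]
The numbers $d$ and $D$ have the same sign, with $|d|\geq|D|$ and $|d-D|\leq C\theta|D|$. Hence
\begin{equation}\label{e:dD}
|Z(d)-Z(D)|\leq C|D|\rme^{-\lambda|D|/2}\rme^{-\eta x}.
\end{equation}
It follows that $\hat k\leq C\eta^{-1}q$. For the lower bound, note that $D-\xi=-\eta^{-1}\log(1-\theta)\geq\theta/\eta$. So $d\geq\xi$ where $|D|\leq1/(C\eta)$. Elsewhere, \eqref{e:dD} gives $Z(d)\geq Z(\xi)-q/2$ for small $\eta$. In both cases $\hat k\geq q/2$.

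\emph{Step 3: conclusion.} Since $\cN_0[Z(\xi)]=0$, Steps 1 and 2 give
\[
\Delta\hat k+\bv\cdot\nabla\hat k+\fl(Z(\xi)+\hat k)-\fl(Z(\xi))\leq-2\Lambda\mu\hat k
\]
for some $\mu=\mu(\eta)>0$. Replacing $Z(\xi)$ by $p$ changes the left-hand side by at most $\Lambda|p-Z(\xi)|\hat k$. As $\nu\cdot\tau=0$, the function $k(t,X)=\hat k(X+\gamma t\tau)$ satisfies \eqref{e:k1} and \eqref{e:k2}. Finally, as $y\to-\infty$, $\hat k$ converges with its derivatives to $k_0(x)=Z(-x)-z_-+\delta'\rme^{-\eta x}$, and the inequalities pass to the limit.
\end{proof}

Taking $p=Z(\xi)$ in \eqref{e:k2} shows that $\cD k\leq\Lambda k$. Therefore, for any function $P$,
\begin{equation}\label{e:add}
\cN[P+k]\leq\begin{cases}\cN[P]&\text{where }x<0\text{ and }|P-Z(\xi)|\leq\mu,\\ \cN[P]+2\Lambda k&\text{everywhere.}\end{cases}
\end{equation}
The same holds for $k_0(x+\gamma t)$, with $z_-$ in place of $Z(\xi)$.

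\subsection{A monotone wave}

To obtain the wave, we approximate by bounded domains as in Berestycki and Nirenberg \cite{BN}. Intermediate states are excluded by a counter-propagation argument of the kind used by Fang and Zhao \cite{FZ}. The barrier supplies the control at $x=-\infty$.

\begin{Lemma}\label{l:iso}
There is $0<\delta_1<\frac12(U_+(0)-U_-(0))$ such that every steady state $V\neq U_\pm$ satisfies
\[
U_-(0)+\delta_1<V(0)<U_+(0)-\delta_1 .
\]
There is a stationary supersolution $B(x)>U_-(x)$ with $B(0)<U_-(0)+\delta_1$ and $B\geq U_+$ for large $|x|$.
\end{Lemma}

\begin{proof}
Fix $\gamma,\eta$ as in Lemma \ref{l:corner} with $\eta\gamma\sup\rho_-\leq m/2$. Let $q=M\rme^{-\eta\gamma t}$ and
\[
B(t,x)=U_-(x)+q\rho_-(x)+k_0(x+\gamma t).
\]
For small $q$ we have $\cN[U_-+q\rho_-]\leq-mq/4$, and $|U_-+q\rho_--z_-|\leq\mu$ on a fixed half line $x\leq-R$. On $x\geq-R$ we have $2\Lambda k_0(x+\gamma t)\leq mq/4$ if $M$ is large. By \eqref{e:add}, $B$ is a supersolution for $t\geq t_0$, with $t_0$ large. It decreases to $U_-$ as $t\to\infty$, so each $B(t,\cdot)$ is a stationary supersolution. Each $B(t,\cdot)$ exceeds $U_+$ outside a compact interval.

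If $V(0)-U_-(0)$ is small, then $V-U_-$ is small on the interval belonging to $t_0$, by Harnack's inequality. Hence $V\leq B(t_0,\cdot)$, and comparison gives $V=U_-$. Together with the reflection, this provides $\delta_1$. Finally, take $B=B(t,\cdot)$ with $t$ large.
\end{proof}

\begin{Lemma}[Direction of propagation]\label{l:sign}
Let $b\in(-\infty,\infty]$, and let $w$ solve \eqref{e:ell} in $y<b$ with $U_-\leq w\leq U_+$ and $w_y\geq0$. Suppose that $w(\cdot,b)=U_+$ and that $w(\cdot,-\infty)=V\neq U_\pm$. Then $s<0$.
\end{Lemma}

\begin{proof}
Suppose that $s\geq0$. The strong maximum principle gives $w>V$. If $V$ is unstable, let $\phi>0$ be a Dirichlet eigenfunction of $\cA_V$ on $(-R,R)$ with eigenvalue $\lambda_1>0$. Set $\psi(y)=\int_{-R}^R\rme^{cx}\phi\,(w-V)\rmd x>0$. Integrating by parts, and using $\pm\phi'(\pm R)\leq0$, we obtain
\[
\psi''+s\psi'+(\lambda_1-o(1))\psi\leq0\qquad\text{as }y\to-\infty .
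\]
So $\psi$ is positive, nondecreasing and strictly concave near $-\infty$, which is impossible.

Otherwise, $E[V]>E[U_+]$ by (A3). By elliptic estimates, $w-z_0$ and its derivatives inherit the decay of $U_\pm-z_0$ as $x\to+\infty$. Multiplying \eqref{e:ell} by $\rme^{cx}w_y$ gives
\begin{equation}\label{e:en}
\frac{\mathrm{d}}{\mathrm{d}y}\Big(E[w(\cdot,y)]-\frac12\int_\R\rme^{cx}w_y^2\rmd x\Big)=s\int_\R\rme^{cx}w_y^2\rmd x .
\end{equation}
Integration over $(-\infty,b)$ yields $E[V]\leq E[U_+]$, a contradiction.
\end{proof}

\begin{Proposition}\label{p:ex}
For some $s$ with $|s|\leq1+\Lambda$, equation \eqref{e:ell} has a solution $\Theta$ with $\Theta_y>0$ and $\Theta(\cdot,\pm\infty)=U_\pm$.
\end{Proposition}

\begin{proof}
\emph{Step 1: squares.} Consider \eqref{e:ell} in $(-n,n)^2$ with boundary values $U_-+\frac{y+n}{2n}(U_+-U_-)$. For every $s$, there is a solution between the sub- and supersolution $U_-$ and $U_+$, and it lies strictly between them for $|y|<n$.

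Let $u,\tilde u$ be two such solutions. For $0<a<2n$, the difference $u^a-\tilde u$ is positive on the boundary of its domain $[-n,n]\times[-n,n-a]$. It is positive throughout if $a$ is close to $2n$. As $a$ decreases, the strong maximum principle prevents a first interior zero. Thus $u^a>\tilde u$ for all $a\in(0,2n)$. The solution is therefore unique and increasing in $y$, and by compactness it is continuous in $s$.

For $s=-1-\Lambda$, the function $B(x)+\rme^{y-y_1}$ is a supersolution. Fix $y_1$ so that its value at the origin is below $U_-(0)+\delta_1$. For large $n$ it dominates the boundary values, and hence, by uniqueness, the solution. By reflection, the solution for $s=1+\Lambda$ exceeds $U_+(0)-\delta_1$ at the origin. We obtain $|s_n|\leq1+\Lambda$ and solutions $u_n$ with $u_n(0,0)=U_-(0)+\delta_1$.

\emph{Step 2: the limit.} Along a subsequence, $s_n\to s$ and $u_n\to\Theta$ in $\mathcal{C}^1_\mathrm{loc}$. The limits $V_\pm=\Theta(\cdot,\pm\infty)$ are steady states. Lemma \ref{l:iso} gives $V_-=U_-$ and $V_+\neq U_-$.

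Suppose that $V_+\neq U_+$. The reflection of Lemma \ref{l:sign} gives $s>0$. Define $y_n$ by $u_n(0,y_n)=U_+(0)-\delta_1$. Then $y_n\to\infty$, since $V_+(0)<U_+(0)-\delta_1$. By elliptic estimates up to the top side, a subsequence of $u_n^{y_n}$ converges to a monotone solution $w$ in $y<b=\lim(n-y_n)\in(0,\infty]$. It satisfies $w\geq V_+$ and $w(0,0)=U_+(0)-\delta_1$. Hence $w(\cdot,-\infty)\neq U_\pm$. Also $w(\cdot,b)=U_+$, by the boundary condition if $b<\infty$ and by Lemma \ref{l:iso} otherwise. Lemma \ref{l:sign} now gives $s<0$, a contradiction. So $V_+=U_+$, and $\Theta_y>0$ by the strong maximum principle.
\end{proof}

\subsection{A squeezing lemma}

The following is a weighted form of the argument in \cite{Chen}. Let $\Omega=\R$ or $\R^2$, with last coordinate $y$. Let $\omega\geq1$ be continuous and independent of $y$, and write $\|v\|=\sup|v|/\omega$. Let $\Phi\in\mathcal{C}^1(\Omega)$ be such that $\Phi_y$ is positive and bounded, and $\Phi_y/\omega\to0$ at infinity.

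\begin{Lemma}[Squeezing]\label{l:sq}
Let $u(t)$, $t\geq0$, be functions on $\Omega$. Suppose that there are positive constants $\eps_0,A,\beta_0$ and $h_R,H_R$, $R>0$, with the following property. Whenever $\pm(u(t)-\Phi^b)\leq\eps\omega$ for some $t\geq0$, $b\in\R$, $0<\eps\leq\eps_0$ and one choice of sign, then, with the same sign,
\begin{itemize}
\item[(S1)] $\pm\big(u(t+t')-\Phi^{b\pm A\eps}\big)\leq A\eps\rme^{-\beta_0t'}\omega$ for all $t'\geq0$;
\item[(S2)] $v=\pm(\Phi^b-u)$ satisfies $\inf_{B_R}v(t+2)\geq h_R\sup_{B_R}v(t+1)-H_R\eps$ for every ball $B_R$ of radius $R$ centered on the $y$-axis.
\end{itemize}
If $\Phi^{-b_0}-\eps_0\omega\leq u(0)\leq\Phi^{b_0}+\eps_0\omega$ for some $b_0\geq0$, then there is $a\in\R$ with
\[
\|u(t)-\Phi^a\|\leq C\rme^{-\beta t},\qquad |a|\leq C .
\]
Here $\beta>0$ depends only on $\Phi$, $\omega$ and the constants above, and $C$ depends in addition on $b_0$. If $\|u(0)-\Phi\|$ is small, then $C$ can be replaced by $C\|u(0)-\Phi\|$.
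\end{Lemma}

\begin{proof}
Fix $\ell_0\geq1$. With $\eps_1>0$ to be chosen, we say that $u(t)$ is \emph{$\ell$-close to $a$} if
\[
\Phi^{a-\ell}-\eps_1\ell\omega\leq u(t)\leq\Phi^{a+\ell}+\eps_1\ell\omega .
\]
We claim that there are $\eps_1,\theta,T>0$, depending on $\ell_0$, such that for $\ell\leq\ell_0$ this implies that $u(t+T)$ is $(1-2\theta)\ell$-close to some $a'$ with $|a'-a|\leq\ell$.

By translation, let $a=0$. We have $\Phi^\ell(0)-\Phi^{-\ell}(0)\geq2c_0\ell$ with $c_0=c_0(\ell_0)>0$. So one of $\Phi^\ell-u(t+1)$ and $u(t+1)-\Phi^{-\ell}$ is at least $c_0\ell$ at the origin. The two cases are symmetric, and we treat the first. Choose $R$ so that $\Phi_y^b\leq\omega/(4A)$ outside $B_R(0)$ for all $|b|\leq\ell_0$. Put $c_1=c_0h_R/2$, and fix $\theta\in(0,\frac18)$ with
\[
8\theta\sup\Phi_y\leq c_1,\qquad 3\theta\ell_0/A\leq\eps_0 .
\]
For small $\eps_1$, (S2) gives $u(t+2)\leq\Phi^\ell-c_1\ell$ on $B_R(0)$, and (S1) gives $u(t+2)\leq\Phi^\ell+\theta\ell\omega/A$ everywhere. The difference $\Phi^\ell-\Phi^{(1-8\theta)\ell}$ is at most $c_1\ell$ on the ball and at most $2\theta\ell\omega/A$ outside it. Hence
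\[
u(t+2)\leq\Phi^{(1-8\theta)\ell}+3\theta\ell\omega/A .
\]
Apply (S1) to this upper bound and to the original lower bound. If $A\eps_1\leq\theta$, we obtain
\[
\Phi^{-(1+\theta)\ell}-\theta\ell\rme^{-\beta_0T}\omega\leq u(t+T)\leq\Phi^{(1-5\theta)\ell}+3\theta\ell\rme^{-\beta_0(T-2)}\omega .
\]
For large $T$ this is the claim, with $a'=-3\theta\ell$.

Iterating the claim, and using (S1) at intermediate times, we see that $\ell$-closeness to $0$ at time $t_0$ implies $\|u(t)-\Phi^a\|\leq C\ell\rme^{-\beta(t-t_0)}$ for some $|a|\leq C\ell$. Under the hypothesis on $u(0)$, (S1) shows that $u(t_0)$ is $\ell_0$-close to $0$ for $\ell_0=1+b_0+A\eps_0$ and large $t_0$. Once $\|u(t)-\Phi^a\|$ is small, we restart with $\ell_0=1$, which makes the rate independent of $b_0$. For the last assertion, take $\ell_0=1$ and $\ell=\|u(0)-\Phi\|/\eps_1$.
\end{proof}

In both of our applications, (S2) follows from (S1). Indeed, $v$ is then a difference of two solutions of an elliptic or parabolic equation, and (S1) gives $v\geq-C_R\eps$ on $[t,t+3]\times B_{2R}$. On that set, $\tilde v=v+2C_R\eps\geq|v|$. So $\tilde v$ is a positive solution of a homogeneous linear equation whose zeroth-order coefficient is bounded by $\Lambda$. Harnack's inequality for $\tilde v$ gives (S2).

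\subsection{Exponential asymptotics in the wake}

We fix $s$ and $\Theta$ from Proposition \ref{p:ex}. The next lemma requires no information at $x=-\infty$.

\begin{Lemma}\label{l:wake}
There are $\eps_0,A,\kappa>0$ with the following property. Let $w$ solve \eqref{e:ell} in $x<0$ and be continuous up to the boundary. If $w\leq Z(\xi)+\eps$ on $x=0$, with $0<\eps\leq\eps_0$, then
\[
w\leq Z(\xi+A\eps)+A\eps\rme^{\kappa x}\qquad\text{in }x\leq0 .
\]
\end{Lemma}

\begin{proof}
Let $\cL_\mathrm{l}=\Delta+\bc\cdot\nabla+\fl'(Z(\xi))$ and $g=\rme^{\kappa(x-\nu_1\xi)}Z'(\xi)$, with $0<\kappa<\lambda$. The gradient of $x-\nu_1\xi$ is orthogonal to $\nu$, so
\[
\cL_\mathrm{l}g=\big(\kappa^2\nu_2^2+\kappa(c-\nu_1\cn)\big)g\geq\kappa(c-|\cn|)g .
\]
Also $\cL_\mathrm{l}\rme^{\kappa x}=(\kappa^2+c\kappa+\fl'(Z))\rme^{\kappa x}$, and $\fl'(Z)\leq-m_0$ for $|\xi|\geq R_0$. Choose $\kappa$ small and then $A_0$ large. Then $h=\rme^{\kappa x}-A_0g$ satisfies
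\[
\cL_\mathrm{l}h\leq-\tfrac12m_0\rme^{\kappa x},\qquad |h|\leq C\rme^{\kappa x}.
\]
Fix $k$ and $\mu$ from Lemma \ref{l:corner}. For small $\eps$, the function $P=Z(\xi)+2\eps h$ is a supersolution in $x<0$ with $|P-Z(\xi)|\leq\mu$.

On $x=0$, the function $g$ tends to $0$ as $|\xi|\to\infty$, so $2A_0g\leq1+AZ'/2$ there for large $A$. Since $|Z''|\leq CZ'$, we have $Z(\xi)-Z(\xi-A\eps)\geq A\eps Z'(\xi)/2$ for small $\eps$. Therefore $\tilde w=w^{-A\eps/\nu_2}$ satisfies
\[
\tilde w\leq Z(\xi-A\eps)+\eps\leq P\qquad\text{on }x=0 .
\]
By \eqref{e:add}, $P+k$ is a supersolution in $x<0$ for all $t\in\R$. By \eqref{e:k1}, it exceeds $\max I$ on that half plane for very negative $t$. Parabolic comparison gives $\tilde w\leq P+k(t,\cdot)$ for all $t$. Letting $t\to\infty$, we find $\tilde w\leq P$, and the lemma follows after enlarging $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(i)]
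Choose $x_0<0$ with $|U_\pm(x_0)-z_\pm|\leq\eps_0/2$. We apply Lemma \ref{l:sq} with $\Omega=\R$, $\omega=1$ and
\[
\Phi(y)=Z(y\sin\varphi),\qquad u(t)(y)=\Theta\big(x_0-t,\ y+(x_0-t)\cot\varphi\big).
\]
Property (S1) follows from Lemma \ref{l:wake}, its reflection, and translation invariance of the equation with nonlinearity $\fl$. The hypothesis on $u(0)$ holds for large $b_0$, because $u(0)(\pm\infty)=U_\pm(x_0)$. The conclusion is \eqref{e:far}, with a possibly smaller $\kappa$.
\end{proof}

\subsection{Convergence in time}

We translate $\Theta$ so that $\xi_0=0$, and set
\[
\cL=\Delta+\bc\cdot\nabla+f_u(x,\Theta),\qquad \omega_\eta=1+\rme^{-\eta x},\qquad \|v\|_\eta=\sup|v|/\omega_\eta .
\]
Smallness in this norm allows perturbations of order one in the far wake. The following bound is nevertheless linear in $\eps$.

\begin{Lemma}[Trapping]\label{l:trap}
Let $0<\gamma<c-|\cn|$ and let $\eta>0$ be sufficiently small. There are $\eps_0,A>0$ such that every solution of \eqref{e:N} with $u(0)\leq\Theta+\eps\omega_\eta$, $0<\eps\leq\eps_0$, satisfies
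\[
u(t)\leq\Theta^{A\eps}+A\eps\rme^{-\eta\gamma t}\omega_\eta,\qquad t\geq0 .
\]
\end{Lemma}

\begin{proof}
Let $\chi(y)\in[0,1]$ be smooth, equal to $0$ for $y\leq-1$ and to $1$ for $y\geq1$. Put $\rho=\chi\rho_++(1-\chi)\rho_-\geq1$. By (A2), $\cL\rho-f_u(x,\Theta)\to0$ as $|x|\to\infty$, uniformly in $y$. For $x$ in a bounded interval and $|y|$ large, $\cL\rho\leq-m/2$. In view of \eqref{e:far}, there is $m_1>0$ such that $\cL\rho\leq-m_1$ outside the union of a compact set and a half strip $\{x\leq0,\ |\xi|\leq R\}$. On this union, $\Theta_y$ has a positive lower bound, since \eqref{e:far} extends to gradients by elliptic estimates. Thus
\[
\cL\rho\leq-m_1+C_2\Theta_y\qquad\text{in }\R^2 .
\]
Take $\eta$ as in Lemma \ref{l:corner} with $\eta\gamma\sup\rho\leq m_1/2$. Set $A_0=C_2/(\eta\gamma)$ and $h=\rho-A_0\Theta_y$. Since $\cL\Theta_y=0$, the bounded function $h$ satisfies $(\cL+\eta\gamma)h\leq-m_1/2$. With $q=M\eps\rme^{-\eta\gamma t}$ and $P=\Theta+qh$, we therefore have $\cN[P]\leq-m_1q/4$ when $M\eps$ is small.

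Shift $k$ in time so that
\[
\eps\rme^{-\eta(x+\gamma t)}\leq k\leq C_1^2\eps\rme^{-\eta(x+\gamma t)}.
\]
Choose $R_1>0$ with $|\Theta-Z(\xi)|\leq\mu/2$ for $x\leq-R_1$. Next choose $M\geq2$, independent of $\eps$, with $2\Lambda k\leq m_1q/4$ for $x\geq-R_1$. Finally, take $\eps_0$ so small that $|qh|\leq\mu/2$ and that the bound on $\cN[P]$ holds. By \eqref{e:add}, $P+k$ is a supersolution in the whole plane.

Since $\Theta_{yy}$ is bounded, at $t=0$ and for small $\eps_0$ we have
\[
P+k\geq\Theta-A_0M\eps\Theta_y+M\eps+\eps\rme^{-\eta x}\geq\Theta^{-A_0M\eps}+\eps\omega_\eta\geq u(0)^{-A_0M\eps}.
\]
Comparison gives $u(t)^{-A_0M\eps}\leq P+k\leq\Theta+C\eps\rme^{-\eta\gamma t}\omega_\eta$.
\end{proof}

We have $\Theta_y\to0$ as $x\to+\infty$, uniformly in $y$, and as $|y|\to\infty$, locally uniformly in $x$. Hence $\Theta_y/\omega_\eta\to0$ at infinity. Lemma \ref{l:sq} thus applies to solutions of \eqref{e:N}, with $\Phi=\Theta$ and $\omega=\omega_\eta$. In particular, if $\|u(0)-\Theta\|_\eta$ is small, there is $a$ with
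\begin{equation}\label{e:loc}
|a|+\rme^{\beta t}\|u(t)-\Theta^a\|_\eta\leq C\|u(0)-\Theta\|_\eta,\qquad t\geq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:B}(ii) and (iii)]
\emph{Step 1: entering the trap.} Fix one admissible pair $\gamma,\eta$ and the corresponding $\eps_0$. The solutions starting from $\max I$ and $\min I$ converge monotonically to $U_\pm$. Their limits at $x=+\infty$ solve $\dot v=\fr(v)$ and tend to $z_0$. By Dini's theorem, the convergence is uniform on each half line $x\geq-R$, and hence holds in $\|\cdot\|_\eta$. So there is $T$ such that every solution satisfies
\[
U_--\tfrac12\eps_0\omega_\eta\leq u(T)\leq U_++\tfrac12\eps_0\omega_\eta .
\]
Choose $R$ with $U_+-U_-\leq\frac12\eps_0\omega_\eta$ for $|x|\geq R$. For such $x$, we have $|u(T)-\Theta^b|\leq\eps_0\omega_\eta$ for all $b$. By \eqref{e:cd}, there are $\delta,L,Y'$ such that \eqref{e:data} implies
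\[
\pm(u(T)-U_\pm)\geq-\eps_0\qquad\text{for }|x|\leq R,\ \pm y\geq Y+Y' .
\]
Choose $b_0$ so large that $|\Theta^{\pm b_0}-U_\pm|\leq\eps_0/2$ for $|x|\leq R$, $\pm y\geq-Y-Y'$. Then
\[
\Theta^{-b_0}-\eps_0\omega_\eta\leq u(T)\leq\Theta^{b_0}+\eps_0\omega_\eta\qquad\text{in }\R^2 ,
\]
and Lemma \ref{l:sq} gives $\|u(t)-\Theta^a\|_\eta\leq C\rme^{-\beta t}$. Since $u-\Theta^a$ is bounded, interpolation gives exponential decay in $\|\cdot\|_{\eta'}$ for every $\eta'\in(0,\eta]$.

\emph{Step 2: the half plane.} Given $\sigma>|\cn|$, choose $\gamma'\in(0,c-|\cn|)$ and $\vartheta\in(0,1)$ with $(1-\vartheta)\gamma'\geq c-\sigma$. Let $\eta'\leq\eta$ be admissible for $\gamma'$. For large $t$, apply Lemma \ref{l:trap} and its reflection from time $\vartheta t$ on, with $\eps=C\rme^{-\beta'\vartheta t}\geq\|u(\vartheta t)-\Theta^a\|_{\eta'}$. We find
\[
|u(t)-\Theta^a|\leq C\eps\big(1+\rme^{-\eta'(x+(1-\vartheta)\gamma't)}\big)\leq2C\eps\qquad\text{for }x\geq-(c-\sigma)t .
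\]
In the original frame, this is \eqref{e:main}.

\emph{Step 3: uniqueness.} Let $\tilde\Theta$ be a front-like solution with speed $\tilde s$. Then $\tilde\Theta(x,y-(\tilde s-s)t)$ solves \eqref{e:N} and converges pointwise to some $\Theta^a$. If $\tilde s\neq s$, its pointwise limit is $U_+$ or $U_-$ instead. Hence $\tilde s=s$ and $\tilde\Theta=\Theta^a$.
\end{proof}

\subsection{Smooth dependence on parameters}

The wave is not continuous in $L^\infty$ with respect to parameters, since the interface rotates. We therefore use all small weights at once, as is done for center manifolds in \cite{VvG}. Let $\cX$ be the Fr\'echet space of functions with $\|v\|_\eta<\infty$ for all $\eta>0$. It is an algebra, since $\|vw\|_{2\eta}\leq2\|v\|_\eta\|w\|_\eta$. Let $\cX^1$ consist of the $\mathcal{C}^1$ functions with $v,\nabla v\in\cX$.

\begin{proof}[Proof of Theorem \ref{t:B}(iv)]
Denote the parameter by $\alpha$. Subtracting $z_0(\alpha)$ from $u$, we may assume that $z_0=0$. Let $(\Theta_\alpha,s_\alpha)$ be the wave with $\Theta_\alpha(0,0)=0$. We show that it is smooth with values in $\cX^1\times\R$. Smoothness of $\varphi$ then follows from \eqref{e:geo}.

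\emph{Step 1: continuity.} Let $\alpha\to\alpha_0$. For small $\eps$, the function $U_+-\eps\rho_+$ belonging to $\alpha_0$ remains a subsolution for $\alpha$ near $\alpha_0$, so it lies below the perturbed $U_+$. Conversely, local limits of steady states are steady states. Hence $U_+$, and likewise $U_-$, is continuous in $\alpha$. By monotonicity in $x$, this holds in the uniform norm. In particular, the same $\rho_\pm$ serve in (A2) for all nearby $\alpha$.

The speeds $s_\alpha$ are bounded by Proposition \ref{p:ex}. Step 2 of its proof applies equally to a sequence of translates of $\Theta_\alpha$, and shows that a subsequence converges to a monotone wave connecting $U_-$ to $U_+$. By uniqueness and the normalization, $s_\alpha\to s_{\alpha_0}$ and $\Theta_\alpha\to\Theta_{\alpha_0}$ locally. By monotonicity in $y$ and elliptic estimates, the convergence is uniform, with gradients, on each half plane $x\geq-R$. In particular, it holds in $\cX^1$.

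\emph{Step 2: uniformity.} The constants in Lemmas \ref{l:corner} and \ref{l:wake} depend only on $\fl$, $Z$, $\bc$, $\gamma$ and $\eta$, and are locally uniform in $\alpha$. By Step 1, so are $x_0$ and $b_0$ in the proof of part (i). Thus \eqref{e:far} holds with locally uniform $C,\kappa$ and locally bounded $\xi_0$. Together with the convergence on half planes, this makes the bounds on $\Theta$ used in Lemmas \ref{l:trap} and \ref{l:sq} locally uniform. Hence, for each small $\eta$, the estimate \eqref{e:loc} holds locally uniformly in $\alpha$.

\emph{Step 3: a Lipschitz bound.} Let $\alpha'$ be close to $\alpha$, so that $\eps=\|\Theta_{\alpha'}-\Theta_\alpha\|_\eta$ is small. Let $u$ solve \eqref{e:N} for the parameter $\alpha$, with $u(0)=\Theta_{\alpha'}$. The function $\Theta_{\alpha'}(x,y-(s_{\alpha'}-s_\alpha)t)$ solves the same equation up to a uniformly bounded error of order $|\alpha'-\alpha|$. At time $T$, it therefore differs from $u$ by at most $C_T|\alpha'-\alpha|$. Take $a$ from \eqref{e:loc} and put $a'=a+(s_{\alpha'}-s_\alpha)T$. Then
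\[
\|\Theta_{\alpha'}-\Theta_\alpha^{a'}\|_\eta\leq\eps':=C\eps\rme^{-\beta T}+C_T|\alpha'-\alpha| .
\]
Evaluation at the origin gives $|\Theta_\alpha(0,a')|\leq2\eps'$. By strict monotonicity, $|a'|\leq C\eps'$, and hence $\eps\leq C\eps'$ with $C$ independent of $T$. Fixing $T$ large, we conclude that
\[
\|\Theta_{\alpha'}-\Theta_\alpha\|_\eta+|s_{\alpha'}-s_\alpha|\leq C_\eta|\alpha'-\alpha| .
\]
Interior estimates give the same bound for the gradients.

\emph{Step 4: the linearization.} Apply \eqref{e:loc} to $u(0)=\Theta+\eps h$ with $h\in L^\infty$, divide by $\eps$, and let $\eps\to0$ along a subsequence. We obtain a number $\pi(h)$ with
\[
|\pi(h)|+\rme^{\beta t}\|\rme^{t\cL}h-\pi(h)\Theta_y\|_\eta\leq C\|h\|_\eta .
\]
By truncation and dominated convergence, this extends to all $h\in\cX$. Define $\cM_\alpha(v,\varsigma)=\cL v+\varsigma\Theta_y$. The equation $\cM_\alpha(v,\varsigma)=h$ is solved by
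\[
\varsigma=\pi(h),\qquad v=-\int_0^\infty\big(\rme^{t\cL}h-\pi(h)\Theta_y\big)\rmd t+C_h\Theta_y ,
\]
where $C_h$ is chosen so that $v(0,0)=0$. With this normalization, the solution is unique in $\cX\times\R$. Indeed, $h=0$ implies $\rme^{t\cL}v=v-t\varsigma\Theta_y$, which forces $\varsigma=0$ and $v=\pi(v)\Theta_y=0$. By interior estimates, we have constructed inverses $\cR_\alpha:\cX\to\cX^1\times\R$ that are bounded in each seminorm with small $\eta$, locally uniformly in $\alpha$.

\emph{Step 5: bootstrap.} Subtract the equations for $\Theta_{\alpha'}$ and $\Theta_\alpha$. By Step 3 and the algebra property,
\[
\cM_\alpha(\Theta_{\alpha'}-\Theta_\alpha,s_{\alpha'}-s_\alpha)=-F_\alpha\cdot(\alpha'-\alpha)+O(|\alpha'-\alpha|^2)\quad\text{in }\cX,
\]
where $F_\alpha=(\partial_\alpha c)\,\partial_x\Theta_\alpha+(\partial_\alpha f)(x,\Theta_\alpha)$. So $(\Theta_\alpha,s_\alpha)$ is differentiable with derivative $-\cR_\alpha F_\alpha$. For a family $h_\alpha\in\cX$, we have
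\[
\cR_{\alpha'}h_{\alpha'}-\cR_\alpha h_\alpha=\cR_{\alpha'}\big(h_{\alpha'}-h_\alpha-(\cM_{\alpha'}-\cM_\alpha)\cR_\alpha h_\alpha\big),
\]
and $\cM_{\alpha'}-\cM_\alpha$ involves only first derivatives. Hence $\cR_\alpha h_\alpha$ is continuous if $h_\alpha$ is. If $h_\alpha$ and the wave are of class $\mathcal{C}^1$, its derivative is $\cR_\alpha(\partial_\alpha h_\alpha-(\partial_\alpha\cM_\alpha)\cR_\alpha h_\alpha)$. Inductively, it is $\mathcal{C}^j$ whenever $h_\alpha$ and the wave are. Here we use that composition with $f$ and its derivatives preserves $\mathcal{C}^j$-dependence in $\cX$, by Taylor's formula. Taking $h_\alpha=F_\alpha$, we see that the wave is $\mathcal{C}^{j+1}$ whenever it is $\mathcal{C}^j$.
\end{proof}

\section{Verifying (A1)--(A3) and sharpness of the range}\label{s:4}

In this section we assume (F1), (F2) and $c>0$. Since $(\fl-\fr)(z_\pm)=-\fr(z_\pm)$, the function $\fl-\fr$ has the sign of $u-z_*$ on $[z_-,z_+]$.

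\subsection{Steady states}

\begin{Lemma}\label{l:class}
Let $V$ be a steady state.
\begin{enumerate}[(a)]
\item If $V$ is not unstable, then one of the following holds: $V\equiv z_0=\zm$; or $V'<0$, $V(-\infty)=z_+$ and $V(0)\geq z_*$; or $V'>0$, $V(-\infty)=z_-$ and $V(0)\leq z_*$.
\item If a $y$-independent solution $v>V$ of \eqref{e:N} converges to $V$ pointwise as $t\to\infty$, then $V$ is not unstable. In particular, $U_+$ is not unstable, and by reflection neither is $U_-$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) On $x\geq0$, a critical point with $V\neq z_0$ is a strict local minimum of $|V-z_0|$. After such a point $|V-z_0|$ would increase forever, contradicting $V\to z_0$. So on $x\geq0$, either $V\equiv z_0$ or $V'$ does not vanish.

Suppose that $V'(x_0)=0$ for some $x_0\leq0$. The function $\phi=V'\mathbf{1}_{x<x_0}$ satisfies $Q_V[\phi]=0$. As $Q_V\geq0$, it solves $\cA_V\phi=0$ on $\R$. It vanishes on a half line, so $\phi\equiv0$. Then $V$ is a zero of $\fl$ on $x\leq0$ and $V'(0)=0$, which gives $V\equiv z_0=\zm$.

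Otherwise $V'$ never vanishes. The limit at $-\infty$ is not $\zm$, because $(\zm,0)$ is a sink of the equation in $x<0$. The jump of $V''$ at the origin is $(\fl-\fr)(V(0))$, so
\[
0\leq Q_V[V']=-V'(0)\,(\fl-\fr)(V(0)).
\]
This gives the two remaining alternatives.

(b) Suppose that $V$ is unstable, and let $\phi\geq0$ be a Dirichlet eigenfunction with positive eigenvalue, extended by zero. For small $\eps$, the function $V+\eps\phi$ is a subsolution lying below $v(1)$. Then $v$ cannot converge to $V$.
\end{proof}

We describe decreasing steady states in the phase plane. The decreasing branch of the unstable manifold of $(z_+,0)$ for $\fl$, followed as long as $V'<0$, is a graph $V'=-P(V)$ over an interval $(z_1,z_+)$. By the first paragraph of the preceding proof, the stable manifold of $(z_0,0)$ for $\fr$ is a graph $V'=-\Sigma(V)<0$ over $(z_0,z_+]$. These functions solve
\begin{equation}\label{e:PS}
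P'=c-\fl/P,\qquad \Sigma'=c-\fr/\Sigma .
\end{equation}
Decreasing steady states with limit $z_+$ correspond, through their value at $x=0$, to the zeros of $G=P^2-\Sigma^2$ in $J=(\max\{z_0,z_1\},z_+)$. We have $G<0$ near $z_+$ and
\begin{equation}\label{e:G}
G'=\frac{2c}{P+\Sigma}\,G-2(\fl-\fr).
\end{equation}
By Lemma \ref{l:class}, $U_+(-\infty)=z_+$ if and only if $G$ has a zero in $J$. Let $c_+$ be the supremum of the speeds for which this happens, and define $c_-$ by reflection.

Lowering $c$ strictly increases $P$ and strictly decreases $\Sigma$. This holds near the saddles by comparing eigenvalues, and \eqref{e:PS} excludes a first crossing. Moreover, positivity of $G$ at a point persists under small changes of $c$, $\fl$ and $\fr$. Consequently,
\begin{equation}\label{e:cplus}
c<c_+\quad\Longleftrightarrow\quad G>0\text{ somewhere in }J .
\end{equation}
It follows that $c_*=\min\{c_+,c_-\}$, and that $c<c_*$ is an open condition.

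We also need the energy of a steady state. On each half line, the derivative of $\rme^{cx}(\frac12V_x^2-W)$ is $-c\,\rme^{cx}(\frac12V_x^2+W)$. Integration gives
\begin{equation}\label{e:poh}
c\,E[V]=-\int_{z_0}^{V(0)}(\fl-\fr)\rmd u .
\end{equation}

\subsection{The assumptions hold for $|\cn|<c<c_*$}

\begin{proof}[Proof of Theorem \ref{t:A}]
By \eqref{e:G}, the product of $G$ with a positive integrating factor is strictly increasing for $u\leq z_*$ and strictly decreasing for $u\geq z_*$. By \eqref{e:cplus}, $G$ therefore has exactly one zero in $J\cap[z_*,z_+)$, and this zero is not $z_*$. Lemma \ref{l:class} shows that it equals $U_+(0)$ and that $U_+'<0$.

To construct $\rho_+$, write $\cA=\cA_{U_+}$, $w=-U_+'>0$ and $j=(\fl-\fr)(U_+(0))>0$. Then $\cA w=0$ for $x\neq0$, and $w'$ jumps by $-j$ at the origin. Choose $m,R>0$ with $f_u(x,U_+)\leq-m$ for $|x|\geq R$, and let $\psi=\rme^{cx}w\mathbf{1}_{[-R,R]}$. Define a continuous function $h$ by
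\[
h(0)=\frac{\int_\R\psi}{j\,w(0)},\qquad
\rme^{cx}w^2h'=\begin{cases}\int_x^\infty\psi,&x>0,\\[2pt]-\int_{-\infty}^x\psi,&x<0 .\end{cases}
\]
Then $h\geq h(0)>0$, and $h'=0$ for $|x|\geq R$. The choice of $h(0)$ makes $(wh)'$ continuous, and $\cA(wh)=-\mathbf{1}_{[-R,R]}$. Thus $\rho_+=1+(\Lambda+m)wh$ has the required properties. With the reflection, this proves (A2).

By Lemma \ref{l:class} and the uniqueness of the zero above, a steady state $V\neq U_\pm$ is unstable unless $V\equiv z_0=\zm$. In that case $z_*=z_0$, and \eqref{e:poh} gives $E[U_\pm]<0=E[V]$. This proves (A3).
\end{proof}

\subsection{Failure of selection outside the range}

\begin{proof}[Proof of Theorem \ref{t:1}(iii)]
Suppose that a wave $\Theta$ with a contact angle and speed $s$ attracts all front-like data, uniformly on the quenching line. Since $U_-\leq\Theta\leq U_+$, we have $U_\pm(-\infty)=z_\pm$, so $c\leq c_*$. By Lemma \ref{l:class}, $U_+'<0$ and $U_+(0)>z_0$. After a reflection, we may assume that $c\leq\cn$ or $c=c_+$. In both cases we construct stationary supersolutions $v_j(x)\leq U_+(x)$, which are not steady states, and which converge to $U_+$ pointwise as $j\to\infty$.

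If $c\leq\cn$, let $v_j=\min\{Z(x+j),U_+(x)\}$. For large $j$, this equals $U_+$ on $x\geq-1$. It is a supersolution because $Z''+cZ'+\fl(Z)=(c-\cn)Z'\leq0$.

If $c=c_+$, then $G\leq0$ by \eqref{e:cplus}. Every zero of $G$ is then a critical point, so by \eqref{e:G} the only zero is $z_*=U_+(0)$. Take $a_j\uparrow z_*$ in $J$. Let $v_j(0)=a_j$, with $v_j'=-P(v_j)$ for $x<0$ and $v_j'=-\Sigma(v_j)$ for $x>0$. As $P(a_j)<\Sigma(a_j)$, the corner at the origin is concave, and $v_j$ is a supersolution.

The solution starting from $v_j$ decreases to a steady state $V_j$, which is not unstable by Lemma \ref{l:class}(b). It is not a decreasing front. Indeed, $V_j(-\infty)=z_-$ in the first case and $V_j(0)<z_*$ in the second. Lemma \ref{l:class}(a) gives $V_j(0)\leq z_0$. Choose $t_j\geq j$ such that this solution is at most $z_0+1/j$ on the quenching line at time $t_j$.

We now use the original frame. Fill the half plane $y\geq0$ with consecutive strips $|y-y_j|\leq\ell_j$. Let $u_0=v_j$ on the $j$-th strip and $u_0=U_-$ for $y<0$. This datum is front-like. By \eqref{e:cd}, we can choose $\ell_j\geq jt_j$ so large that
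\[
u(t_j,ct_j,y_j)\leq z_0+2/j .
\]
On the other hand, \eqref{e:cd} gives $u(t,ct,y)\to U_+(0)$ as $y\to\infty$, for each fixed $t$. Attraction therefore forces $\Theta(0,+\infty)=U_+(0)$. Since $y_j-st_j\to\infty$, it also forces $u(t_j,ct_j,y_j)\to U_+(0)>z_0$, a contradiction.
\end{proof}

\begin{Remark}[Optimality of the half plane]\label{r:opt}
In the setting of Theorem \ref{t:1}(i), let $\sigma<\sigma'<|\cn|$. By reflection, assume that $\cn\geq0$. By \eqref{e:tails}, for small $\eta,\delta'>0$ the function
\[
Z(\zeta)+\delta'\rme^{\eta\zeta},\qquad \zeta=x-\sigma't+r,
\]
is a supersolution of $\partial_tu=\Delta u+\fl(u)$. Given $j$, it exceeds $\max I$ on $x\geq\sigma't-j$ if $r$ is large, and this region contains the monostable half plane. It thus bounds the solution of \eqref{e:ac} whose datum $v_j$ equals $z_-$ for $x<-j$ and $U_+$ otherwise. For that solution, $\limsup_{t\to\infty}u(t,\sigma t)\leq z_-$. Stack the $v_j$ in wide strips as above. We obtain a front-like datum with $\limsup_j u(t_j,\sigma t_j,y_j)\leq z_-$ and $y_j/t_j\to\infty$. By \eqref{e:far}, every translate of the wave tends to $z_+$ at these points. So the supremum in \eqref{e:main} does not tend to zero.
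\end{Remark}

\section{Applications and discussion}\label{s:5}

\subsection{An explicit range and a formula for the speed}

Consider \eqref{e:model} with $g_\mathrm{l}(u)=u^2/2$ and $g_\mathrm{r}=0$, a perturbation discussed for small $\alpha$ in \cite[\S5.1]{MS}. For every $\alpha\in\R$, we have $z_0=\zm=0$, $z_++z_-=\alpha/2$ and $z_+z_-=-1$. Moreover, $\fl-\fr=u(2+\alpha u/2)$, and the second factor equals $1+z_\pm^2>0$ at $z_\pm$. So (F1) and (F2) hold for all $\alpha$, on any large interval $I$. The explicit front $Z'=(Z-z_-)(z_+-Z)/\sqrt2$ has speed $\cn=-\alpha/(2\sqrt2)$.

Here $J=(0,z_+)$. If $P(0+)>0$, then $G>0$ near $0$. If $P(0+)=0$, then \eqref{e:PS} gives $P<cu<\Sigma$ on $J$. Hence $c_\pm$ are the minimal speeds of the monotone fronts for $\fl$ connecting $z_\pm$ to $0$. Such a minimal speed is at least $2\sqrt{\fl'(0)}=2$, with equality if $\fl(u)/u\leq\fl'(0)$ between the end states \cite{AW}. This condition holds on the side where $\alpha u\leq0$. Thus $c_*=2$ for all $\alpha$, and Theorem \ref{t:1} gives the range \eqref{e:ex}.

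For general nonlinearities, \eqref{e:en} and \eqref{e:poh} give the identity
\[
c_xc_y\int_{\R^2}\rme^{c_xx}\Theta_y^2\rmd x\rmd y=-\int_{U_-(0)}^{U_+(0)}(\fl-\fr)\rmd u .
\]
It is an exact counterpart of the first-order formula in \cite{MS}. The direction in which the contact point eventually moves can therefore be read off from two one-dimensional profiles. If $\cn=0$, then $\cot\varphi=c_y/c_x$, and the selected angle is obtuse precisely when $\int_{U_-(0)}^{U_+(0)}(\fl-\fr)\rmd u>0$.

\subsection{Summary and open questions}

The two ends of the range of selection have different causes. For $c_x\leq|\cn|$, an interface from arbitrarily far in the wake can reach the quenching line, so the initial condition is never forgotten. At $c_x=c_*$, the line ceases to hold one of the two phases stably. Between these speeds, all front-like solutions lay down the same straight interface.

For $c_x\leq|\cn|$ and for $c_x=c_*$, we have shown only that no wave attracts all front-like data. Individual waves may still exist and attract smaller classes of data, and we have not described those classes. We have also not determined the best rate $\beta$, or the behavior at $\sigma=|\cn|$. Finally, (F2) enters the stability proof only through (A2) and (A3). Without it, further stable steady states may be attached to the quenching line, and one would expect several waves traveling along the line at different speeds.

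\end{document}
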